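# Posterior sampling for Bayesian variable selection with dependent priors and correlated covariates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the computation of the posterior in linear regression with Gaussian covariates, when their number is proportional to the sample size and may exceed it. We show that sampling the posterior in total variation reduces, in polynomial time, to evaluating posterior means in a normal means problem. The prior need not be a product measure or log-concave, and the covariates may be correlated. We require that the prior have a Gaussian component and a Lipschitz denoiser, and that a scalar state evolution equation have no phase transition. Our sampler resamples from an explicit proposal whose Kullback–Leibler divergence from the posterior stays bounded as the dimension grows. It also estimates the marginal likelihood with vanishing relative error. Examples include Gaussian spike and slab priors with correlated blocks of covariates or with Markov dependence on the model space.

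## 1. Introduction

Spike and slab priors [George and McCulloch (1993)] turn variable selection into the computation of a posterior distribution. Narisetty and He (2014) proved for general designs that, with suitably scaled Gaussian spikes and slabs, this posterior concentrates on the true model. They explored it with a Gibbs sampler, without a bound on the running time. When signals are weak and numerous, the posterior spreads over exponentially many models, and its usefulness depends on our ability to sample from it.

Yang, Wainwright and Jordan (2016) proved rapid mixing when the posterior concentrates on one model. Kumar et al. (2025, 2026) allowed any signal strength for $k$ active covariates. They used of order $k^3$, and later $k^{3/2}$, observations up to logarithms. For $k$ proportional to the sample size $n$ and the number $p$ of covariates, Montanari and Wu (2024) obtained total variation guarantees when $n/p$ is large enough to make an auxiliary measure log-concave. Cui, Yu and Liu (2024) reached the threshold of approximate message passing (AMP), with a Kullback–Leibler (KL) error of $o(p)$ for a smoothed posterior. Such an error does not control probabilities of events. The proportional-regime guarantees of both papers concern product priors and isotropic covariates.

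Dependence is central to variable selection. Covariates are correlated, and priors on the model space often link related covariates. After whitening the design, both features become dependence in the prior. We therefore ask whether the ability to denoise under a prior implies the ability to sample its regression posterior. The same question arises when a diffusion model serves as the prior. For worst-case designs and priors the answer is negative under cryptographic assumptions [Gupta et al. (2024)]. Positive results rely on log-concavity in some form [Bruna and Han (2024); Xun, Gupta and Price (2025)] or on specific sparse structure [Lee, Xu and Chi (2026)].

We give a positive answer for Gaussian designs, in total variation and up to the state evolution threshold. The main step is to bound the risk of a message passing estimator by its predicted value plus $O(1)$, although the risk has order $n$ and the loss fluctuates on the scale $\sqrt n$. We do this by representing the iteration exactly as a denoising process with a small extra drift. An information identity then controls the sampler, with no need to analyze the regression posterior directly.

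Several ingredients come from earlier work.

- State evolution and Gaussian conditioning are due to Bayati and Montanari (2011) and Bolthausen (2014). Berthier, Montanari and Nguyen (2020) treat nonseparable denoisers, and Li and Wei (2024) give finite-sample bounds. Incremental iterations appear in Montanari (2019).
- El Alaoui, Montanari and Sellke (2022) drove stochastic localization [Eldan (2013)] by AMP. Correcting a proposal with bounded divergence was used for spin glasses by Davies et al. (2026); see also Li (2026).
- The information argument builds on the interpolation and area arguments of Barbier et al. (2020) and Reeves and Pfister (2019).

Section 2 presents the model and the method, and Section 3 states the results. Section 4 examines the conditions, Section 5 gives the computational cost, and Section 6 concludes. All proofs are in Section 7.

## 2. The model

Let
$$
y=X\beta+\sigma\varepsilon,\qquad \varepsilon\sim N(0,I_n), \tag{1}
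$$
where $X$ has $n$ independent $N(0,\Sigma/n)$ rows and $\Sigma$ is a known positive definite $p\times p$ matrix. The vector $\beta$ is drawn from the prior, and $X,\beta,\varepsilon$ are independent. The leading example is
$$
\beta_i\mid Z\ \sim\ N(0,\tau_{Z_i}^2)\ \text{ independently},\qquad Z\in\{0,1\}^p,\quad 0<\tau_0<\tau_1 . \tag{2}
$$
This is the prior of Narisetty and He (2014) with their $n\tau_{0,n}^2$ and $n\tau_{1,n}^2$ held fixed.

Replacing $\beta$ by $\Sigma^{1/2}\beta$ and $X$ by $X\Sigma^{-1/2}$, we assume $\Sigma=I$ except in Lemma 4.1. Let $\nu$ be the resulting prior and $\Pi$ the posterior. We consider priors of the form $\nu=\nu_0*N(0,\tau^2I)$ with $\tau>0$ fixed. Dividing $y,\beta,\sigma$ by $\tau$, we take $\tau=1$.

*Notation.* We write $|\cdot|$, $\|\cdot\|$ and $\|\cdot\|_F$ for the Euclidean, operator and Frobenius norms, and $P^\perp=I-P$ for a projection $P$. Expectations include $X$ and $\beta$. The positive constants $c,C$ may change from line to line. They depend only on $\sigma$ and the constants in Section 3.1, and $n$ is large in terms of these.

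### 2.1. The denoising problem

For $h\in\mathbb R^p$ and $\gamma\ge0$, the *tilt* of $\nu$ is the probability measure proportional to $\exp(h'x-\gamma|x|^2/2)\,\nu(dx)$. Its mean $m(h,\gamma)$ is the *denoiser*, and its covariance is $V(h,\gamma)=\nabla_hm(h,\gamma)$.

Let $H_\gamma=\gamma\beta+B_\gamma$, where $B$ is an independent Brownian motion. The tilt at $(H_\gamma,\gamma)$ is the law of $\beta$ given $H_\gamma$. In the original coordinates, it is the posterior for a regression whose Gram matrix is a multiple of $\Sigma$. Define
$$
M(\gamma)=\frac1nE|\beta-m(H_\gamma,\gamma)|^2,\qquad S(\gamma)=\gamma-\frac1{\sigma^2+M(\gamma)} .
$$
The equation $S(\gamma)=s$ is the state evolution equation for (1) with side information $H_s$.

### 2.2. Methodology for posterior sampling

*Estimation routine.* The inputs are $X,y$, a time $s\ge0$ and a vector $h$. Set $\gamma_{-1}=s$, $h_{-1}=h$, $m_{-1}=m(h,s)$ and
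$$
\gamma_t=s+\frac1{\sigma^2+M(\gamma_{t-1})},\qquad b_t=\sqrt{\gamma_t-\gamma_{t-1}} .
$$
Let $P_0=0$, and let $u_0$ be the unit vector along $y-Xm_{-1}$. For $t=0,\dots,T$, draw an independent *seed* $\xi_t\sim N(0,I_p)$ and compute
$$
w_t=\sqrt n\,P_t^\perp X'u_t+P_t\xi_t,\qquad h_t=h_{t-1}+b_t^2m_{t-1}+b_tw_t,\qquad m_t=m(h_t,\gamma_t). \tag{3}
$$
Let $v_{t+1}$ be the unit vector along $P_t^\perp(m_t-m_{t-1})$, and put $P_{t+1}=P_t+v_{t+1}v_{t+1}'$. Let $u_{t+1}$ be the unit vector along the component of $-Xv_{t+1}$ orthogonal to $u_0,\dots,u_t$. If a vector to be normalized vanishes, choose by a fixed rule a unit vector orthogonal to its predecessors. The output is $\hat m(h,s)=m_T$.

*Proposal.* Put $r_i=i/n^2$, $s_i=r_i/(1-r_i)$ and $Y_0=0$. For $0\le i<n^2$, compute $\hat m_i=\hat m((1+s_i)Y_{r_i},s_i)$ and draw
$$
Y_{r_{i+1}}\sim N\Big(Y_{r_i}+\frac{\hat m_i-Y_{r_i}}{n^2-i},\ n^{-2}I\Big). \tag{4}
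$$
Given the data and the seeds, the path $Y=(Y_{r_i})$ has an explicit density $Q$.

*Resampling.* Let $\pi$ be the density of the path obtained by drawing $\beta\sim\nu$ and observing a Brownian bridge from $0$ to $\beta$ at the times $r_i$. The posterior law of this path is $\bar\Pi(Y)\propto p(y\mid X,\beta=Y_1)\pi(Y)$, and its endpoint has law $\Pi$. Draw $K$ independent proposals, each with its own seeds, and give them the weights
$$
p(y\mid X,\beta=Y_1)\,\pi(Y)/Q(Y).
$$
Select one with probability proportional to its weight and return its endpoint. Let $\hat\Pi_K$ be the law of the output given $(X,y)$, and let $\hat p_K$ be the average weight.

## 3. Main results

### 3.1. Conditions

The prior may change arbitrarily with $n$, subject to the following conditions.

**Condition 3.1** (On dimension). The ratio $p/n$ lies in a fixed compact subset of $(0,\infty)$.

**Condition 3.2** (On the prior). We have $\nu=\nu_0*N(0,I)$, and every tilt of $\nu_0$ exists and has covariance at most $LI$.

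**Condition 3.3** (No phase transition). There is $\kappa\in(0,1)$ such that, for every $\gamma\ge0$, either $S(\gamma)\le-\kappa$ or $S'(\gamma)\ge\kappa$.

Once $S$ exceeds $-\kappa$, it keeps increasing at rate at least $\kappa$. Hence $S(\gamma)=s$ has a unique solution $\gamma_*(s)$ for each $s\ge0$, and $0<\gamma_*'\le1/\kappa$. Put
$$
e_s=M(\gamma_*(s)),\qquad \psi(x)=\tfrac12\log(1+x/\sigma^2),
$$
$$
\Psi(s)=\frac12\int_s^{\gamma_*(s)}M(\gamma)\,d\gamma+\psi(e_s)-\frac{e_s}{2(\sigma^2+e_s)} .
$$
We run the routine with $T=\lceil\kappa^{-1}\log n\rceil$.

### 3.2. Results for fixed $\sigma^2$

**Lemma 3.1** (Risk of the routine). *Under Conditions 3.1–3.3, for every $s\ge0$,*
$$
E|\beta-\hat m(H_s,s)|^2\le ne_s+C(1+s)^{-3/2}.
$$

**Lemma 3.2** (Information bound). *Under the same conditions, the mutual information satisfies $I(\beta;y\mid X)\le n\Psi(0)+C$.*

The divergence of the proposal is, up to a small discretization error, the information in the data minus the information that the routine extracts. Lemma 3.2 bounds the first from above, and Lemma 3.1 bounds the second from below. The two bounds differ by a constant.

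**Theorem 3.1.** *Assume Conditions 3.1–3.3. Then*
$$
E\,\mathrm{KL}(\bar\Pi\,\|\,Q)\le C\qquad\text{and}\qquad|I(\beta;y\mid X)-n\Psi(0)|\le C. \tag{5}
$$
*For every $K\ge2$,*
$$
E\|\hat\Pi_K-\Pi\|_{\mathrm{TV}}\le\frac C{\log K},\qquad E\Big|\frac{\hat p_K}{p(y\mid X)}-1\Big|\le\frac C{\log K}. \tag{6}
$$

**Remark 1.** The number of proposals needed for a given accuracy does not depend on $n$. Any $K\to\infty$, such as $K=\lceil\log n\rceil$, gives vanishing error.

**Remark 2.** Under (2), we may finish by drawing $Z$ from its conditional law given $\beta$. The total variation bound then holds for $(\beta,Z)$, so it controls the posterior probabilities of all sets of models at once.

### 3.3. Results with a prior on the scale

In the hierarchy of Narisetty and He (2014), the coefficients and errors share an unknown scale. This corresponds to
$$
y=e^{\theta}(X\beta+\sigma\varepsilon),\qquad e^{2\theta}\sim\mathrm{IG}(\alpha_1,\alpha_2), \tag{7}
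$$
where $\sigma$ is fixed and $\theta$ is independent of $(X,\beta,\varepsilon)$. In each proposal, we first draw $\theta$ from the Laplace law with scale $n^{-1/2}$ and center
$$
\hat\theta=\frac12\log\frac{|y|^2}{n(\sigma^2+M(0))}.
$$
We then run (4) on $e^{-\theta}y$. The weight is the joint density of $(\theta,Y,y)$ given $X$, divided by the proposal density.

**Theorem 3.2.** *Assume Conditions 3.1–3.3, and let $\nu$ have mean zero. Under (7), the bounds (6) hold for the joint posterior of $(\theta,\beta)$, with $C$ depending also on $\alpha_1,\alpha_2$.*

## 4. Discussion of the conditions

Condition 3.2 says that the denoiser of $\nu_0$ is Lipschitz. It is a version of the Lipschitz score assumption used in the analysis of diffusion models, and it does not involve $X$ or $y$.

**Lemma 4.1.** *Consider the prior (2), and fix $q\in(0,1)$. After whitening and a change of units, Condition 3.2 holds in each of the following cases.*

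1. *The $Z_i$ are independent Bernoulli$(q)$, and $\Sigma$ is block diagonal, with blocks of bounded size and eigenvalues bounded away from $0$ and $\infty$.*
2. *$\Sigma=I$, and $Z$ is a Markov chain whose initial and transition probabilities are bounded away from $0$.*
3. *The $Z_i$ are independent Bernoulli$(q)$, and $\Sigma$ is any matrix with $\|\Sigma-I\|\le c_0$, where $c_0>0$ depends on $q,\tau_0,\tau_1$.*

The denoiser is a finite sum within each block in case 1, and it is given by the forward–backward recursion in case 2. In both cases it costs $O(p)$ operations. In case 3, Theorem 3.1 is a reduction to the denoising problem.

Condition 3.3 involves only one function of one variable. Section 7.1 shows that $\|V(h,\gamma)\|\le(1+L)/(1+\gamma)$ and $M'=-n^{-1}E\operatorname{tr}V^2$. Also $S'=1-|M'|/(\sigma^2+M)^2$. This gives two sufficient criteria.

- Since $|M'|\le(1+L)M$, the condition holds for every aspect ratio if $4\sigma^2>1+L$.
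- If $S(\gamma)>-1$, then $1-S'(\gamma)\le(1+L)^2p/n$. So the condition holds at every noise level if $p/n\le\rho$ for some $\rho<(1+L)^{-2}$.

These criteria are crude, and the condition itself marks a threshold. For a function $M$ that does not depend on $n$, it says exactly that $S(\gamma)=s$ has a unique, nondegenerate solution for every $s\ge0$. Multiple solutions are the predicted obstruction to diffusion-based sampling [Ghio et al. (2024)]. For product priors, when the smallest solution at $s=0$ is not Bayes optimal, first order methods cannot even compute the posterior mean [Celentano, Montanari and Wu (2020)]. We do not prove that the condition is necessary.

## 5. Computation

One proposal uses $O(n^2\log n)$ evaluations of the denoiser and $O(n^4\log n)$ further arithmetic operations. Its weight needs one evaluation of the density of $\nu$. For sampling, this density is needed only up to a constant, and it is determined by the denoiser through Tweedie's formula. The function $M$ does not depend on the data, and we take it as given. We work in exact real arithmetic with exact evaluations of these quantities.

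## 6. Conclusion

Under a Gaussian design and in the absence of a phase transition, an efficient denoiser for the prior yields an efficient sampler for the regression posterior. This holds without independence of the coefficients or of the covariates. The guarantee is an average over data generated from the model, and its error decreases only logarithmically in $K$. Misspecified priors, non-Gaussian designs and the mixing time of the Gibbs sampler in this regime are not covered.

## 7. Proofs

### 7.1. The denoising process

Write $\beta=\beta_0+W_1$, where $\beta_0\sim\nu_0$ and $W$ is an independent Brownian motion. Put $Y_r=r\beta_0+W_r$ for $r\in[0,1]$. Given $\beta$, this is a Brownian bridge to $\beta$, so we may take $H_\gamma=(1+\gamma)Y_{\gamma/(1+\gamma)}$.

Let $m^0,V^0$ be the mean and covariance of the tilts of $\nu_0$. With $r=\gamma/(1+\gamma)$ and $z=h/(1+\gamma)$, Gaussian integration gives
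$$
m(h,\gamma)=z+(1-r)m^0(z,r),\qquad V(h,\gamma)=(1-r)I+(1-r)^2V^0(z,r). \tag{8}
$$
In their own filtrations, $Y$ and $H$ are diffusions with identity diffusion matrix and with drifts $m^0$ and $m$, respectively.

Differentiation gives $\partial_\gamma m+\frac12\Delta_hm+Vm=0$. Hence, for any Itô process $H$ with identity diffusion matrix,
$$
d\,m(H_\gamma,\gamma)=V\,(dH_\gamma-m\,d\gamma). \tag{9}
$$
In particular, $M'=-n^{-1}E\operatorname{tr}V^2$ and $|M'(\gamma)|\le C(1+\gamma)^{-2}$.

Call a random vector $U$ *$\lambda$-concentrated* if $P(|F(U)-EF(U)|>x)\le2e^{-x^2/2\lambda^2}$ for all 1-Lipschitz $F$. By Gronwall's inequality and Gaussian concentration, a diffusion with $L$-Lipschitz drift, run for time $u$ from a fixed point, is $\sqrt u\,e^{Lu}$-concentrated.

For centered $\lambda$-concentrated $U$, the Hanson–Wright inequality of Adamczak (2015) gives
$$
\|U'AU-EU'AU\|_{L^\ell}\le C\lambda^2(\sqrt\ell\,\|A\|_F+\ell\|A\|),\qquad \ell\ge2. \tag{10}
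$$

**Lemma 7.1.**

(i) *Given $H$ up to time $\gamma$, the vector $\beta$ is $C(1+\gamma)^{-1/2}$-concentrated.*

(ii) *Under the same conditioning, $m(H_{\gamma'},\gamma')$ is $C\sqrt{\gamma'-\gamma}/(1+\gamma)$-concentrated for $0\le\gamma'-\gamma\le\sigma^{-2}$.*

(iii) *The variables $(1+\gamma)^j\operatorname{tr}V(H_\gamma,\gamma)^j$, $j=1,2$, are $C\sqrt n$-concentrated.*

*Proof.* Parts (i) and (ii) follow from the diffusion equations for $Y$ and $H$, together with (8).

For (iii), let $x$ be a centered draw from a tilt of $\nu_0$, and let $g$ be independent and standard normal. Tilts of $\nu_0$ inherit the covariance bound of Condition 3.2, so $x+g$ is $C$-concentrated by (i). By (10),
$$
\operatorname{Var}(x'Ax)\le\operatorname{Var}\{(x+g)'A(x+g)\}\le C\|A\|_F^2 .
$$
The derivative of $\operatorname{tr}(AV^0)$ in a unit direction $z$ is $E[(z'x)(x'Ax)]$, which is therefore at most $C\|A\|_F$ in absolute value. Thus $V^0$ is Lipschitz in Frobenius norm, and $\operatorname{tr}V^0$ and $\operatorname{tr}(V^0)^2$ are $C\sqrt p$-Lipschitz. Since $Y_r$ is $C$-concentrated, (8) gives the claim. ∎

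### 7.2. Proof of Lemma 3.1

**Step 1: Units.** Put $\lambda=\sqrt{1+s}$ and make the following replacements:

- $\beta$ by $\lambda(\beta-m_{-1})$, $y$ by $\lambda(y-Xm_{-1})$ and $\sigma$ by $\lambda\sigma$;
- time $\gamma$ by $(\gamma-s)/\lambda^2$, and $M$ by $\lambda^2M(s+\lambda^2\,\cdot)$;
- a field $h$ at time $\gamma$ by $\{h-H_s-(\gamma-s)m_{-1}\}/\lambda$.

The routine keeps its form, and the denoiser now depends on the side information $H_s$. We have $m_{-1}=h_{-1}=0$, $\gamma_{-1}=0$ and $\gamma_t=f(\gamma_{t-1})$, where $f=1/(\sigma^2+M)$. Throughout the times considered, $cI\preceq V\preceq CI$, uniformly in $s$. Since $b_0\le C/\lambda$, it suffices to prove
$$
E|\beta-m_T|^2\le nM(\gamma_\infty)+Cb_0 . \tag{11}
$$

In the original units, a step from a point with $S\le-\kappa$ has length at least $\kappa$, and the steps have total length at most $\sigma^{-2}$. So there are only boundedly many such steps. Afterwards $f'=1-S'\le1-\kappa$, and $f'$ is unchanged by the rescaling.

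Consequently $b_{t+1}\le Cb_t$ for all $t$, and $b_{t+1}^2\le(1-\kappa)b_t^2$ for $t\ge C$. In particular, the sum of $b_t$ times any fixed polynomial in $t$ is $O(b_0)$, and $M(\gamma_T)-M(\gamma_\infty)\le Cb_0/n$.

With $\omega_t^2=M(\gamma_{t-1})-M(\gamma_t)$, we also have
$$
cb_t\le\omega_t\le Cb_t,\qquad b_{t+1}^2=\gamma_t\gamma_{t+1}\omega_t^2\qquad(t\ge0). \tag{12}
$$
In the analysis, we let the routine run for one extra step.

**Step 2: The exact law of an iteration.** Put $\beta_t^\perp=P_t^\perp\beta$ and $\Gamma_t=(\sigma^2+|\beta_t^\perp|^2/n)^{-1}$. We claim that there are variables $\chi_t\ge0$ such that $\chi_t^2$ is chi-square with $n-t$ degrees of freedom, independently of $\beta$, $H_s$ and the earlier steps. Given all of these,
$$
w_t\sim N\big(\alpha_t\beta_t^\perp,\ I-\Gamma_t\beta_t^\perp\beta_t^{\perp\prime}/n\big), \tag{13}
$$
where
$$
\alpha_0=\chi_0\sqrt{\Gamma_0/n},\qquad \alpha_t=\chi_t(v_t'\beta)\sqrt{\Gamma_{t-1}\Gamma_t}/n\quad(t\ge1).
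$$

Condition on $\beta$ and $H_s$, and put $\Omega_t=P_t^\perp-\Gamma_t\beta_t^\perp\beta_t^{\perp\prime}/n$. On the range of $P_t^\perp$, this is the inverse of the corresponding block of $I+\beta\beta'/(n\sigma^2)$.

Regressing the rows of $X$ on $y$ gives $X=\Gamma_0y\beta'/n+\tilde X$. Here $\tilde X$ is independent of $y$ and has independent $N(0,\Omega_0/n)$ rows. Since $|y|^2=\chi_0^2/\Gamma_0$, the claim holds for $t=0$.

For $t\ge1$, let $A$ be the component of $XP_{t-1}^\perp$ orthogonal to $u_0,\dots,u_{t-1}$, written in an orthonormal basis. Inductively, given $y$ and the vectors $Xv_j,X'u_j,\xi_j$ for $j<t$, it has $n-t$ independent $N(0,\Omega_{t-1}/n)$ rows.

Since $v_t'\Omega_{t-1}v_t=\Gamma_{t-1}/\Gamma_t$, we have $|Av_t|^2=\chi_t^2\Gamma_{t-1}/(n\Gamma_t)$. Gaussian regression on $Av_t$ gives
$$
AP_t^\perp=-\Gamma_t(v_t'\beta)\,(Av_t)\beta_t^{\perp\prime}/n+\tilde A,
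$$
where $\tilde A$ is independent of $Av_t$ and has independent $N(0,\Omega_t/n)$ rows. Multiplying by $u_t=-Av_t/|Av_t|$ and adding the seed gives (13). The component of $\tilde A$ orthogonal to $u_t$ is independent of everything revealed, which continues the induction.

**Step 3: A change of measure.** Define
$$
a_t=\beta-m_t,\qquad k_t=P_ta_{t-1},\qquad x_t=\alpha_t-b_t,\qquad I_t=[\gamma_{t-1},\gamma_t].
$$
Since $m_{t-1}$ lies in the range of $P_t$, we have $a_{t-1}=\beta_t^\perp+k_t$. By (3) and (13), the conditional mean of $h_t-h_{t-1}$ is $b_t^2\beta+b_tx_t\beta_t^\perp-b_t^2k_t$.

Draw all the $\chi_t$ in advance. We realize $(h_t)$ as the values at the times $\gamma_t$ of a continuous process $h(u)$. On $I_t$, put
$$
h(u)=h_{t-1}+(u-\gamma_{t-1})(\beta+x_t\beta_t^\perp/b_t-k_t)+\Xi(u).
$$
Here $\Xi(\gamma_{t-1})=0$ and, for a Brownian motion $W$,
$$
d\Xi=dW+\frac{\zeta(u)}{b_t}\beta_t^\perp\,du,\qquad 
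\zeta(u)=-\frac{b_t\,\beta_t^{\perp\prime}\Xi(u)}{n\sigma^2b_t^2+(\gamma_t-u)|\beta_t^\perp|^2}.
$$
Along $\beta_t^\perp$, the process $\Xi$ is a Brownian bridge whose variance at $\gamma_t$ is $b_t^2\sigma^2\Gamma_t$. This agrees with (13).

Given the past at $\gamma_{t-1}$, the variable $\zeta(u)$ is centered Gaussian with standard deviation at most $C|\beta_t^\perp|/n$. Thus, under the actual law $\mathbb P$,
$$
dh=(\beta+\phi)\,du+dW,\qquad \phi(u)=\frac{x_t+\zeta(u)}{b_t}\beta_t^\perp-k_t\quad(u\in I_t). \tag{14}
$$

Let $\mathbb P_0$, with expectation $E_0$, be the law with $\phi$ replaced by zero. Under $\mathbb P_0$, the process $m(u)=m(h(u),u)$ is the posterior mean given $H_s$ and the path of $h$, and Lemma 7.1 applies. Under both laws, $P_t$ is a function of $H_s$ and the path up to $\gamma_{t-1}$.

Let $\mathcal G_u$ be generated by $H_s$, $\beta$, the $\chi_t$ and the path up to $u$. Put
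$$
\mathcal E_t=\int_0^{\gamma_t}|\phi|^2du,\qquad \|N\|_*=\sup_{2\le\ell\le n}\ell^{-1/2}\|N\|_{L^\ell(\mathbb P_0)} .
$$
Apply Girsanov's theorem, stopped when the integral reaches $R$, and then Cauchy–Schwarz. This gives $\mathbb P(A,\mathcal E_t\le R)\le e^{R/2}\mathbb P_0(A)^{1/2}$ for $A\in\mathcal G_{\gamma_t}$. Hence, for $\mathcal G_{\gamma_t}$-measurable $N$ and $2\le R+2\ell\le n$,
$$
\mathbb P\big(|N|>e\|N\|_*\sqrt{R+2\ell},\ \mathcal E_t\le R\big)\le e^{-\ell}. \tag{15}
$$

We now collect the fluctuations that will be needed. Put
$$
d_t=\frac{m_t-m_{t-1}}{\omega_t},\qquad J_t=d_t'a_t,\qquad \Lambda_t=\frac{|a_t|^2}n-M(\gamma_t).
$$
For $u\in I_t$, put $a(u)=\beta-m(u)$, $\delta(u)=m(u)-m_{t-1}$ and $V(u)=V(h(u),u)$. Let $N_t$ be one plus the sum of the following quantities:

- $|k_t|$, $|k_{t+1}|$, $|P_td_t|$ and $|\chi_{t+1}-\sqrt n|$;
- $\sqrt n|\Lambda_{t-1}|$, $\sqrt n|\Lambda_t|$, $\big||d_t|^2-n\big|/\sqrt n$ and $|J_t|/\sqrt n$;
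- the averages over $I_t$ of $|U(u)-E_0U(u)|/\sqrt n$, for $U=|a|^2,\ |\delta|^2/b_t^2,\ a'Va,\ \operatorname{tr}V^2,\ \delta'Va$.

Then
$$
\|N_t\|_*\le C(t+1). \tag{16}
$$
To see this, condition on $H_s$ and the path under $\mathbb P_0$. Given the path up to $u$, the vector $a(u)$ is centered and $C$-concentrated. Given the path up to $\gamma_{t-1}$, so are $d_t$ and $\delta(u)/b_t$.

This bounds the linear forms, including the coordinates of the projections. By (10), each quadratic form is within $C\sqrt n$ of its conditional mean in the norm $\|\cdot\|_*$. These conditional means are $\operatorname{tr}V$, $\operatorname{tr}V^2$, or time averages of conditional expectations of $\operatorname{tr}V^2$. Lemma 7.1(iii) and Jensen's inequality control them, which proves (16).

We also record a crude bound. We have $|\alpha_t|\le\chi_t/(\sigma\sqrt n)$, $|\beta_t^\perp|\le|\beta|$ and $|k_t|\le|a_{t-1}|$. By (9), (14) and Gronwall's inequality, every fixed $\mathbb P$-moment of $N_t$, $x_t$ and $|a(u)|$ is at most a power of $n$. Events of superpolynomially small probability can therefore be discarded in expectations.

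**Step 4: Expansion of $x_{t+1}$.** Work on the event $N_t\le n^{1/4}$. Since $v_{t+1}$ is along $P_t^\perp d_t$ and $a_{t-1}=\omega_td_t+a_t$,
$$
\frac{v_{t+1}'\beta}{\sqrt n}
=\frac{\omega_t|d_t|^2+J_t-k_t'P_td_t}{\sqrt n\,(|d_t|^2-|P_td_t|^2)^{1/2}}
=\omega_t+\Big\{\omega_t\frac{|d_t|^2-n}{2n}+\frac{J_t}n\Big\}+O\Big(\frac{N_t^2}n\Big).
$$
Expanding $|a_{t-1}|^2$ shows that the term in braces equals $(\Lambda_{t-1}-\Lambda_t)/(2\omega_t)$.

Also $|\beta_{t+1}^\perp|^2=|a_t|^2-|k_{t+1}|^2$, so
$$
\Gamma_{t+1}=\gamma_{t+1}\{1-\gamma_{t+1}\Lambda_t+O(N_t^2/n)\},
$$
and likewise for $\Gamma_t$. Substitute these into $\alpha_{t+1}$ and use (12). We obtain two forms of the same expansion:
$$
\sqrt n\,x_{t+1}=\sqrt{\gamma_t\gamma_{t+1}}\,J_t/\sqrt n+O(b_tN_t+1), \tag{17}
$$
$$
x_{t+1}=b_{t+1}\Big(\frac{\chi_{t+1}}{\sqrt n}-1\Big)+\frac{\gamma_t^2\Lambda_{t-1}-\gamma_{t+1}^2\Lambda_t}{2b_{t+1}}+O\Big(\frac{N_t^2}n\Big). \tag{18}
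$$
The formula for $\alpha_0$ shows that (18) also holds for $t=-1$. In that case the term with $\gamma_{-1}=0$ is absent, and $N_{-1}=1+\sqrt n|\Lambda_{-1}|+|\chi_0-\sqrt n|$.

**Step 5: Stability.** Fix $2\le\ell\le\log^2n$. We prove that, outside an event of probability $C(t+1)e^{-\ell}$,
$$
\sqrt n|x_t|\le C(t+1)\sqrt\ell,\qquad \mathcal E_t\le C(t+1)^3\ell,\qquad N_t\le C(t+1)^3\sqrt\ell . \tag{19}
$$

Apply Itô's formula to $\delta(u)'a(u)$ on $I_t$. By (9) and (14),
$$
\omega_tJ_t=\int(a-\delta)'V\,dW+\int\{a'Va-\operatorname{tr}V^2-\delta'Va\}\,du+\int(a-\delta)'V\phi\,du .
$$
Suppose that $N_t\le n^{1/4}$ and $|\beta|^2\le Cn$. The averages of $|a|^2$ and $|\delta|^2/b_t^2$ are then $O(n)$.

The first integral has quadratic variation $O(nb_t^2)$. It is therefore $O(b_t\sqrt{n\ell})$, except with probability $e^{-\ell}$. The second integral is $O(b_t^2\sqrt nN_t)$, because its integrand has $\mathbb P_0$-mean zero. The part of the third integral that comes from $-k_t$ has the same bound.

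Except with probability $e^{-\ell}$, the average of $\zeta^2$ over $I_t$ is $O(\ell/n)$. The part that comes from $\zeta$ is then $O(b_t\sqrt{n\ell})$. Since $\beta_t^\perp=a+\delta-k_t$, the part that comes from $x_t$ is
$$
\frac{x_t}{b_t}\int\{a'Va-\delta'V\delta-(a-\delta)'Vk_t\}\,du=\frac{x_t}{b_t}\,n\omega_t^2\,\{1+O(b_t^2+n^{-1/4})\}.
$$
Combining these estimates with (12) and (17) gives
$$
\sqrt n|x_{t+1}|\le\vartheta_t\sqrt n|x_t|+C(\sqrt\ell+b_tN_t),\qquad \vartheta_t=\frac{b_{t+1}}{b_t}(1+Cb_t^2+Cn^{-1/4}). \tag{20}
$$
By Step 1, the $\vartheta_t$ are bounded, and they are at most one for $t\ge C$. All their consecutive products are therefore bounded.

Let $D_{-1}=1$ and $D_t=D_{t-1}\{1+C_1b_t(t+1)^3\}$. For any fixed $C_1$, this sequence is bounded. We show by induction that
$$
\sqrt n|x_t|\le C_0(t+1)D_{t-1}\sqrt\ell,\qquad N_t\le C_1(t+1)^3D_{t-1}\sqrt\ell,
$$
discarding probability $O(e^{-\ell})$ at each step. The laws $\mathbb P$ and $\mathbb P_0$ agree on $\mathcal G_0$. This gives the bound on $x_0$ and the bound $|\beta|^2\le Cn$.

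Suppose the first inequality holds up to $t$ and the second up to $t-1$. Since $k_0=0$ and $b_j|k_j|\le Cb_{j-1}N_{j-1}\le CD_{j-1}\sqrt\ell$,
$$
\mathcal E_t\le C\sum_{j\le t}(nx_j^2+\ell+b_j^2|k_j|^2)\le CC_0^2(t+1)^3D_{t-1}^2\ell .
$$
Now (15) and (16) give the bound on $N_t$, provided $C_1$ is large relative to $C_0$. This bound is below $n^{1/4}$ for large $n$, so (20) applies.

Since $\sum_{j=0}^tb_jN_j\le D_t\sqrt\ell$, iterating (20) gives the bound on $x_{t+1}$, with $C_0$ independent of $C_1$. This proves (19).

Integrate (19) and (15) over $\ell$, and use the crude bound for the remaining tail. It follows that every fixed $\mathbb P$-moment of $N_t$, $\sqrt nx_t$ and $\sqrt n\zeta(u)$ is at most $C(t+1)^C$. The same holds for any $\mathcal G_{\gamma_t}$-measurable $N$ with $\|N\|_*\le C(t+1)$ whose $\mathbb P$-moments are polynomial in $n$.

**Step 6: The bias.** Take expectations in (18), using $E\chi_t/\sqrt n=1+O((t+1)/n)$. Multiply by $2b_{t+1}$ and sum. The middle terms telescope, leaving
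$$
2\sum_{t=0}^jb_tEx_t=-\gamma_j^2E\Lambda_{j-1}+O(b_0/n). \tag{21}
$$

Next, $E_0[|a_j|^2\mid\mathcal G_u]$ is a function of $(H_s,\beta,u,h(u))$. Its gradient in $h$ is $-2G(u)$, where $G(u)=E_0[V(\gamma_j)a_j\mid\mathcal G_u]$. Itô's formula under $\mathbb P$ gives
$$
nE\Lambda_j=-2\sum_{t=0}^j\int_{I_t}E[\phi(u)'G(u)]\,du . \tag{22}
$$
For $u\in I_t$, write $a_{t-1}=a_j+(m_j-m_{t-1})$. The argument for (16) and Jensen's inequality give
$$
a_{t-1}'G(u)=n|M'(\gamma_j)|+\sqrt nN',\qquad |P_tG(u)|=N'',\qquad \|N'\|_*+\|N''\|_*\le C(t+1).
$$
Since $|G(u)|\le C(|a(u)|+\sqrt n)$, Step 5 bounds the $\mathbb P$-moments of $N'$ and $N''$.

Use $\beta_t^\perp=a_{t-1}-k_t$, $|k_t'G|\le N_tN''$ and $E\zeta(u)=0$ in (14). The integral over $I_t$ in (22) then equals
$$
n|M'(\gamma_j)|\,b_tEx_t+O(b_t(t+1)^C).
$$
Together with (21), this yields
$$
E\Lambda_j=\gamma_j^2|M'(\gamma_j)|\,E\Lambda_{j-1}+O(b_0/n),\qquad E\Lambda_{-1}=0 .
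$$
The coefficient is at most $f'(\gamma_j)=\gamma_{j+1}^2|M'(\gamma_j)|$. It is therefore bounded, and it is at most $1-\kappa$ for $j\ge C$. Hence $|E\Lambda_T|\le Cb_0/n$, which proves (11). ∎

### 7.3. Proof of Lemma 3.2

We return to the units of Section 2. Write $\gamma=\gamma_*(0)$, so that $c\le\gamma\le C$ and $\psi'(e_0)=\gamma/2$.

Let $F_j(s)=I(\beta;y_1,\dots,y_j,H_s\mid X)$. Let $nM_j(s)$ be the minimum mean squared error for $\beta$ given these observations and $X$. The I-MMSE identity [Guo, Shamai and Verdú (2005)] states that $F_j'=nM_j/2$. The Gaussian bound on the entropy of the next prediction error gives
$$
F_{j+1}(s)-F_j(s)\le\psi(M_j(s)). \tag{23}
$$

Put $j_0=n-\lceil2\sqrt n/\gamma\rceil$ and $e^+=M_{j_0}(0)$. Rescale the first $j_0$ observations by $\sqrt{n/j_0}$. They form an instance of (1) in which $S$ is replaced by $u\mapsto u-(j_0/n)/(\sigma^2+M(u))$.

This function exceeds $S$ by at most $C/\sqrt n$ and has a larger derivative. It therefore satisfies Condition 3.3 with $\kappa/2$, and its zero is within $C/\sqrt n$ of $\gamma$. Lemma 3.1 then gives
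$$
e^+\le e_0+C/\sqrt n . \tag{24}
$$
For $s<0$, set $M_j(s)=e^+$ and $F_j(s)=F_j(0)+ne^+s/2$. The identity for $F_j'$ remains valid, and so does (23) when $j\ge j_0$.

We exchange observations for side information, averaging over a narrow window. Put $\epsilon=n^{-1/2}$, and let $R$ have density $g^2$, where
$$
g(s)=\{3/(2\epsilon^3)\}^{1/2}(\epsilon-|s+\epsilon|)_+ .
$$
Then $-2\epsilon\le R\le0$ and $ER=-\epsilon$.

Define $A_j=EF_j((n-j)\gamma/n+R)$. Write $U(s)=M_j((n-j-1)\gamma/n+s)$, and let $\bar g(s)$ be the average of $g^2(s-z)$ over $0\le z\le\gamma/n$. Negative arguments arise only when $j\ge j_0$, so (23) gives
$$
A_{j+1}-A_j\le\int\psi(U)g^2\,ds-\frac\gamma2\int U\bar g\,ds .
$$
Since $0\le U\le C$,
$$
\psi(U)\le\psi(e_0)+\tfrac\gamma2(U-e_0)-c(U-e_0)^2 .
$$
Both $g^2$ and $\bar g$ integrate to one. Therefore
$$
A_{j+1}-A_j\le\psi(e_0)-\frac{\gamma e_0}2+\int\Big\{\frac\gamma2(U-e_0)(g^2-\bar g)-c(U-e_0)^2g^2\Big\}\,ds .
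$$
The Lipschitz bound on $g$ gives $|g^2-\bar g|\le2\iota g+\iota^2$, where $\iota=Cn^{-1}\epsilon^{-3/2}$. Completing the square bounds the integrand by $C\iota^2$. The integrand vanishes outside an interval of length $C\epsilon$, so the integral is at most $C\iota^2\epsilon\le C/n$.

By concavity, $A_0\le F_0(\gamma)-n\epsilon e_0/2$, where $F_0(\gamma)=\frac n2\int_0^\gamma M$. Also $A_n=I(\beta;y\mid X)-n\epsilon e^+/2$. Summing over $j$ gives
$$
I(\beta;y\mid X)\le n\Psi(0)+C+n\epsilon(e^+-e_0)/2,
$$
and (24) completes the proof. ∎

### 7.4. Proof of Theorem 3.1

Let $Q_0$ be the density of (4) with $\hat m_i$ replaced by $m(H_{s_i},s_i)$. By (8), this is the Euler scheme for the prior process $Y$. Taking expectations under the true joint law,
$$
E\,\mathrm{KL}(\bar\Pi\|Q)=I(\beta;y\mid X)+E\log\frac\pi{Q_0}-E\log\frac Q{Q_0}. \tag{25}
$$
The drift $m^0(Y_r,r)$ is a martingale whose quadratic variation grows at rate at most $L^2p$. Girsanov's theorem and data processing therefore bound the middle term by $Cp/n^2$.

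Given $\beta$, the data, the seeds and the past path, the next increment of $Y$ has mean $(\beta-Y_{r_i})/(n^2-i)$. Since $1+s_i=n^2/(n^2-i)$,
$$
E\log\frac Q{Q_0}=\sum_i\frac{(1+s_i)^2}{2n^2}\big\{nM(s_i)-E|\beta-\hat m_i|^2\big\}.
$$
Put $\Phi(r)=(1+s)^2\{M(s)-e_s\}/2$, where $s=r/(1-r)$. Lemma 3.1 gives
$$
E\log\frac Q{Q_0}\ge\frac1n\sum_i\Phi(r_i)-\frac C{n^2}\sum_i(1+s_i)^{1/2}.
$$
The last term is bounded.

Since $|M'(s)|\le C(1+s)^{-2}$ and $0\le\gamma_*(s)-s\le\sigma^{-2}$, we have $0\le\Phi\le C$ and $|\Phi'(r)|\le C(1-r)^{-2}$. Splitting at $r=1-1/n$ shows that the first term equals $n\int_0^1\Phi+O(1)$.

Differentiating $\Psi$, with $\gamma_*(s)-s=1/(\sigma^2+e_s)$, gives $\Psi'(s)=\{e_s-M(s)\}/2$. Also $\Psi(\infty)=0$, so $\int_0^1\Phi=\Psi(0)$. Hence (25) yields
$$
0\le E\,\mathrm{KL}(\bar\Pi\|Q)\le I(\beta;y\mid X)-n\Psi(0)+C .
$$
Lemma 3.2 now proves both parts of (5).

The remaining argument is a standard one for importance sampling; compare Chatterjee and Diaconis (2018). Fix the data, regard the seeds as part of the sample, and let $\varrho=\bar\Pi/Q$. By Jensen's inequality, the resampled path has density at least $K\varrho/(\varrho+K-1)$ with respect to $Q$. Its total variation distance from $\bar\Pi$ is thus at most
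$$
E_{\bar\Pi}\min(1,\varrho/K)\le\frac{E_{\bar\Pi}\log(1+\varrho)}{\log(1+K)}\le\frac{\mathrm{KL}(\bar\Pi\|Q)+\log2}{\log(1+K)} .
$$
The ratio $\hat p_K/p(y\mid X)$ is an average of $K$ independent copies of $\varrho$ under $Q$. Truncating at $\sqrt K$ bounds its mean absolute deviation from one by
$$
K^{-1/4}+2\bar\Pi(\varrho>\sqrt K)\le K^{-1/4}+\frac{4\,E_{\bar\Pi}\log(1+\varrho)}{\log K}.
$$
Averaging over the data proves (6). ∎

### 7.5. Proof of Theorem 3.2

By the chain rule, (5) and the resampling argument above, it suffices to bound the expected divergence of the Laplace proposal from the posterior of $\theta$. This divergence equals
$$
I(\theta;y\mid X)-\operatorname{Ent}(\theta)-\log(\sqrt n/2)+\sqrt n\,E|\theta-\hat\theta|,
$$
where $\operatorname{Ent}(\theta)$ is the differential entropy of $\theta$, which is finite.

Given $\beta$, the variable $e^{-2\theta}|y|^2$ is $\sigma^2+|\beta|^2/n$ times a chi-square variable with $n$ degrees of freedom. By (10), $E|\theta-\hat\theta|\le C/\sqrt n$.

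Round $\theta$ to a grid of width $n^{-1/2}$. The rounded variable has entropy at most $\frac12\log n+C$. Rounding changes the law of $y$ given $(X,\beta,\theta)$ by a KL divergence of at most $C(1+|X\beta|^2/n)$. Therefore
$$
I(\theta;y\mid X)\le I(\theta;y\mid X,\beta)\le\tfrac12\log n+C,
$$
and the divergence is bounded. ∎

### 7.6. Proof of Lemma 4.1

Write $\beta=\tilde\beta+N(0,\tau_0^2I/2)$. Each coordinate of $\tilde\beta$ is a mixture of two nondegenerate centered normals. Choose a fixed $\tau^2>0$ with $\tau^2I\preceq\tau_0^2\Sigma/4$, and put $B=\tau_0^2\Sigma/2-\tau^2I$. Then $\nu_0$ is the law of $\Sigma^{1/2}\tilde\beta+N(0,B)$.

Under a tilt of $\nu_0$ with parameter $r$, this vector is an affine function of $\tilde\beta$ with bounded linear part, plus independent Gaussian noise with covariance at most $B$. The law of $\tilde\beta$ is reweighted by
$$
\exp(\tilde h'\tilde\beta-\tilde\beta'A\tilde\beta/2),\qquad A=r\Sigma^{1/2}(I+rB)^{-1}\Sigma^{1/2},
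$$
for some $\tilde h$. It remains to bound the covariance of $\tilde\beta$ under this reweighting.

In case 1, the blocks remain independent. The prior density of a block is within constant factors of the density in which every coordinate is in the slab. This comparison survives the reweighting, so variances are at most a constant times those of a reweighted Gaussian. They are therefore bounded. The same argument gives a bound $\bar v$ for the variance of a single coordinate under all tilts, whenever its slab probability is bounded below.

In case 2, $A$ is a multiple of $I$. The indicators remain a Markov chain, and the coordinates remain independent given $Z$. The odds ratios of neighboring indicators are unchanged, so their correlations are bounded in absolute value by some $\vartheta<1$. Correlations multiply along a binary Markov chain, which gives $|\operatorname{Corr}(\tilde\beta_i,\tilde\beta_j)|\le\vartheta^{|i-j|}$. Each marginal is a tilt of a mixture with slab probability bounded below, so its variance is at most $\bar v$. Summing the geometric series bounds the covariance.

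In case 3, write $A=\|A\|I-D$ with $D\succeq0$. The eigenvalues of $A$ are Lipschitz functions of those of $\Sigma$, uniformly in $r$. Hence $\|D\|\le1/(2\bar v)$ for small $c_0$.

Following Bauerschmidt and Bodineau (2019), write $e^{\tilde\beta'D\tilde\beta/2}=Ee^{z'D^{1/2}\tilde\beta}$ with $z$ standard normal. Given $z$, the coordinates are independent with variances at most $\bar v$, and their mean is $\bar v\|D\|^{1/2}$-Lipschitz in $z$. The marginal of $z$ is $\frac12$-strongly log-concave, so it has Poincaré constant at most $2$. The law of total variance bounds the covariance by $2\bar vI$. ∎
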